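\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\title{A Short Answer to Bufetov's General Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem*{nnthm}{Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\III}{\mathcal{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\irr}{\mathfrak{S}^0}
\newcommand{\PF}{Perron-Frobenius}

\begin{document}

\begin{abstract}
  J.\ Fickenscher proved that the permutation of an interval exchange
  transformation is determined by consecutive products of its Rauzy matrices,
  and more generally by the visitation matrices of any admissible induction
  sequence. This settled a question of A.\ Bufetov. We give a short proof of
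  both statements. It rests on one computation with the towers of a first
  return map, and the only outside results it uses are Keane's minimality
  theorem and the \PF\ theorem.
\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation (IET) cuts an interval into $n$ pieces and
rearranges them according to a permutation $\pi$. Rauzy induction \cite{Rau}
replaces an IET by its first return map to a slightly shorter interval. Each
step has a \emph{visitation matrix}, which records how often the new pieces
visit the old ones before they return. Iterating gives matrices
$A_1,A_2,\dots$, and W.\ A.\ Veech \cite{Ve2010}, answering A.\ Bufetov, showed
that they determine $\pi$. An accelerated induction reveals only
\emph{consecutive products}
$$ B_\ell = A_{k_{\ell-1}+1}\cdots A_{k_\ell},\qquad 0=k_0<k_1<k_2<\cdots,$$
where the $k_\ell$ are unknown.

\begin{ques}[A.\ Bufetov]
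  Do the products $B_1,B_2,\dots$ already determine $\pi$?
\end{ques}

J.\ Fickenscher \cite{Fic2017} answered this with the two theorems below. As in
that paper, visitation matrices are defined for IET's that satisfy the infinite
distinct orbit condition (i.d.o.c.). Appendix \ref{SecA} discusses this
convention. \emph{Extended} Rauzy induction may shorten the interval at either
end, and an \emph{admissible} induction is any induction with an $n\times n$
visitation matrix.

\begin{main}[Fickenscher]
  If infinite sequences of steps of (extended) Rauzy induction on two i.d.o.c.\
  IET's yield the same consecutive products $B_1,B_2,\dots$, then the two IET's
  have the same permutation.
\end{main}

\begin{main}[Fickenscher]
  If admissible induction sequences for two i.d.o.c.\ IET's have the same
  visitation matrices $B_1,B_2,\dots$, then the two IET's have the same
  permutation.
\end{main}

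We know of no proof other than that of \cite{Fic2017}. The later work
\cite{Fic2023} gives an algorithm for finding $\pi$, but treats only Rauzy and
Zorich matrices.

We keep two ideas of \cite{Fic2017}. The first is the pigeonhole reduction to a
single positive matrix. The second is to compare the two candidate permutations
at its \PF\ eigenvector. The remaining work is simplified in three ways.
\begin{itemize}
  \item All the properties of visitation matrices that we need are read
    directly from the towers of an arbitrary admissible induction. This removes
    the formulas for left and right Rauzy steps, Veech's description of a
    nullspace \cite{Ve1984}, the positivity theorem of \cite{MMY}, and the
    theorem of F.\ Dolce and D.\ Perrin \cite{DolPer} that admissible
    inductions factor into Rauzy steps, to which both appendices of
    \cite{Fic2017} are devoted.
  \item The analysis of bilinear forms on adapted bases of generalized
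    eigenvectors is replaced by the fact that a matrix and its transpose have
    equal rank.
  \item The case analysis that separates two permutations is replaced by the
    fact that a line meets a sphere at most twice.
\end{itemize}

\subsection*{Outline of Paper}

Section \ref{SecDef} fixes notation and shows that the direction of the
translation vector, together with the lengths, determines the permutation.
Section \ref{SecTowers} proves the facts about visitation matrices. Section
\ref{SecPF} recovers the direction of a translation vector from a positive
matrix. Section \ref{SecMain} proves Main Theorem 2, of which Main Theorem 1 is
a special case. Appendix \ref{SecA} is not used in the proofs.

\section{Definitions}\label{SecDef}

Throughout, $n\geq 2$, and an \emph{interval} is a set $[a,b)$ with $a<b$.
Vectors and matrices are real, $B^*$ is the transpose of $B$, and
\emph{positive} means that every entry is positive.

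\subsection{Interval Exchange Transformations}

Let $\irr_n$ be the set of \emph{irreducible} permutations of $\{1,\dots,n\}$,
those that preserve no set $\{1,\dots,k\}$ with $1\leq k<n$. For
$\pi\in\irr_n$, define the matrix $L_\pi$ by
$$ (L_\pi x)_i = \sum_{\pi(j)<\pi(i)} x_j - \sum_{j<i} x_j,\qquad x\in\RR^n.$$
Let $\lambda$ be a positive vector, and divide an interval
$I=[\beta_0,\beta_n)$ into pieces $I_i=[\beta_{i-1},\beta_i)$ of lengths
$\lambda_i$. The IET $T=\III_{\pi,\lambda}$ is the bijection of $I$ given by
$$ Tt = t+(L_\pi\lambda)_i,\qquad t\in I_i.$$
It moves $I_i$ to position $\pi(i)$, and $L_\pi\lambda$ is its
\emph{translation vector}.

The next statement appears in an equivalent form in \cite[Section 3]{Fic2017},
with a different proof.

\begin{lem}\label{LemSphere}
  Let $\pi,\pi'\in\irr_n$ and let $u$ be a positive vector. If $L_\pi u$ and
  $L_{\pi'}u$ are linearly dependent, then $\pi=\pi'$.
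\end{lem}

\begin{proof}
  Consider $T=\III_{\pi,u}$ and $S=\III_{\pi',u}$ on the same interval $I$. The
  functions $T-\mathrm{id}$ and $S-\mathrm{id}$ are linearly dependent, so
  $\mathrm{id}$, $T$ and $S$ lie on a line in $L^2(I)$. All three maps preserve
  Lebesgue measure, so each has squared norm $\int_I t^2\,dt$. A line meets a
  sphere in at most two points, and neither $T$ nor $S$ is the identity. Hence
  $T=S$. The images of the $I_i$ therefore come in the same order, that is,
  $\pi=\pi'$.
\end{proof}

\begin{defn}
  The IET $T$ is \emph{i.d.o.c.} if the orbits of $\beta_1,\dots,\beta_{n-1}$
  are infinite and pairwise disjoint.
\end{defn}

Every orbit of such a map is dense, and return times to any sub-interval are
bounded. We use these classical facts in the following form; see also
\cite[Section 4]{Via}.

\begin{nnthm}[Keane \cite{Kea}]
  Let $T$ be an i.d.o.c.\ IET on $I$. For each interval $U\subseteq I$ there is
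  $R(U)\in\NN$ such that any $R(U)$ consecutive points of any orbit include a
  point of $U$. In particular, $T$ has no periodic points.
\end{nnthm}

\subsection{Admissible Inductions}

\begin{defn}\label{DefAdmiss}
  Let $T=\III_{\pi,\lambda}$ be i.d.o.c. An interval $J=[a_0,a_n)\subseteq I$
  is \emph{admissible} if it can be divided into $n$ intervals
  $J_j=[a_{j-1},a_j)$ so that
  \begin{enumerate}
    \item the first return time to $J$ has a constant value $r_j$ on $J_j$, and
    \item each set $T^kJ_j$, $0\leq k<r_j$, lies in a single $I_i$.
  \end{enumerate}
  The intervals in (2) are the \emph{floors} of the \emph{tower} over $J_j$.
  The \emph{visitation matrix} $B$ has as its entry $B_{ij}$ the number of
  floors over $J_j$ that lie in $I_i$.
\end{defn}

The first return map $T'$ is a bijection of $J$ that translates each $J_j$. So
$T'=\III_{\rho,\lambda'}$ with $\lambda'_j=|J_j|$, and $\rho$ is irreducible
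because the orbits of $T'$ are dense in $J$. We call the induction a
\emph{cycle at $\pi$} if $\rho=\pi$. Since every backward orbit meets $J$, the
floors partition $I$. In particular $\lambda=B\lambda'$.

Lemma \ref{LemSegments} will show that $T'$ is again i.d.o.c., so the process
can be repeated.

\begin{defn}
  An \emph{admissible induction sequence} is an infinite sequence
  $I=I^{(0)}\supsetneq I^{(1)}\supsetneq\cdots$ in which each $I^{(k)}$ is
  admissible for the first return map $T^{(k-1)}$ of $T$ to $I^{(k-1)}$. We
  write $B_k$ for the corresponding visitation matrix.
\end{defn}

Concatenating itineraries shows that, for $k<\ell$, the interval $I^{(\ell)}$
is admissible for $T^{(k)}$ with visitation matrix $B_{k+1}\cdots B_\ell$.

\subsection{Rauzy Induction}\label{SSecRauzy}

A (right) step of \emph{Rauzy induction} is the induction on $I\setminus C$,
where $C$ is the shorter of $I_n$ and $TI_{\pi^{-1}(n)}$. A \emph{left} step
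uses $I_1$ and $TI_{\pi^{-1}(1)}$ instead. In both cases the two lengths are
required to differ. \emph{Extended Rauzy induction} allows steps of both kinds.

Each step is an admissible induction. Indeed, $T^{-1}C$ has return time $2$ and
all other points have return time $1$. Either one $I_i$ is shortened, or one is
deleted and another is cut in two, so there are again $n$ pieces.

\section{Visitation Matrices}\label{SecTowers}

In the first two lemmas we keep the notation of Definition \ref{DefAdmiss}. We
begin with the familiar description of the cut points of an induced map
(compare \cite{DolPer} and \cite[Appendix A]{Fic2017}).

\begin{lem}\label{LemSegments}
  The left endpoints of the floors split into $n-1$ orbit segments
  $O_1,\dots,O_{n-1}$, where $O_j$ starts at $a_j$ and has no other point in
  $(a_0,a_n)$. Each $O_j$ contains exactly one of $\beta_1,\dots,\beta_{n-1}$.
  In particular, $T'$ is i.d.o.c.
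\end{lem}

\begin{proof}
  The left endpoints of the floors over $J_j$ form an orbit segment that starts
  at $a_{j-1}$ and has no other point in $J$. Let $m=\rho^{-1}(1)$. Then
  $m\neq1$ and $T'a_{m-1}=a_0$, so the segment over $J_1$ continues the segment
  over $J_m$. Joining these two leaves the segments $O_1,\dots,O_{n-1}$.

  Each of the $n-1$ points $\beta_1,\dots,\beta_{n-1}$ is the left endpoint of
  a floor, and by the i.d.o.c.\ no two lie in the same $O_j$. So each $O_j$
  contains exactly one, and the orbits of $a_1,\dots,a_{n-1}$ are infinite and
  pairwise disjoint.
\end{proof}

For right Rauzy steps the next lemma is classical; see \cite[Lemma 10.2]{Via}
and \cite[Section 5]{Ve1984}. We prove both parts for all admissible inductions
by giving the floors new, signed, lengths.

\begin{lem}\label{LemTower}
  The visitation matrix $B$ has the following properties.
  \begin{enumerate}
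    \item $B^*L_\pi B=L_\rho$.
    \item If $L_\pi By=0$ and $By=cy$ with $|c|\neq1$, then $y=0$.
  \end{enumerate}
  In particular, taking $c=0$ shows that $B$ is invertible.
\end{lem}

\begin{proof}
  Given $y\in\RR^n$, let $\mu$ be the signed measure on $I$ that spreads mass
  $y_j$ uniformly on each floor over $J_j$. Then $\mu(I_i)=(By)_i$. Let $\nu$
  be the image of $\mu$ under $T$, and put
  $$ F(t)=\mu[\beta_0,t),\qquad G(t)=\nu[\beta_0,t).$$
  For $t\in I_i$, the set $T^{-1}[\beta_0,Tt)$ consists of $[\beta_{i-1},t)$
  and the $I_j$ with $\pi(j)<\pi(i)$. Therefore
  \begin{equation}\label{EqStep}
    G(Tt)-F(t)=(L_\pi By)_i,\qquad t\in I_i.
  \end{equation}
  The map $T$ sends each floor to the next one, and the top floor over $J_j$ to
  $T'J_j$. So $\nu$ is obtained from $\mu$ just by moving the mass $y_j$ from
  $J_j$ to $T'J_j$, for each $j$. This is a rearrangement inside $J$ according
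  to $\rho$, and hence
  \begin{equation}\label{EqBase}
    F=G\text{ outside }(a_0,a_n),\qquad
    G(T'a_{j-1})-F(a_{j-1})=(L_\rho y)_j.
  \end{equation}

  (1) Sum \eqref{EqStep} over the points $t=T^ka_{j-1}$, $0\leq k<r_j$. By
  \eqref{EqBase} the left side telescopes to $(L_\rho y)_j$. The right side
  adds up to $\sum_iB_{ij}(L_\pi By)_i=(B^*L_\pi By)_j$.

  (2) Since $L_\pi By=0$, equations \eqref{EqStep} and \eqref{EqBase} give
  $F(Tt)=F(t)$ whenever $Tt\notin(a_0,a_n)$. Thus $F$ is constant on each
  $O_j$. By Lemma \ref{LemSegments}, each of the sets $\{a_0,\dots,a_{n-1}\}$
  and $\{\beta_0,\dots,\beta_{n-1}\}$ lies in $\bigcup_jO_j$ and meets every
  $O_j$. So the two sets have the same image under $F$. With $s_0=0$ and
  $s_i=y_1+\dots+y_i$, we have
  $$ F(a_i)=F(a_0)+s_i\qquad\text{and}\qquad F(\beta_i)=cs_i.$$
  The diameter $d$ of $\{s_0,\dots,s_{n-1}\}$ therefore satisfies $d=|c|d$.
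  Hence $d=0$, that is, $y_1=\dots=y_{n-1}=0$. Finally, $L_\rho y=0$ by (1),
  and for $j=\rho^{-1}(n)<n$ this gives
  $0=(L_\rho y)_j=y_{j+1}+\dots+y_n=y_n$.
\end{proof}

For right Rauzy steps, the last lemma of this section is proved in
\cite[Section 1.2]{MMY}.

\begin{lem}\label{LemPositive}
  For any admissible induction sequence and any $k\geq0$, the matrix
  $B_{k+1}\cdots B_\ell$ is positive for all large $\ell$.
\end{lem}

\begin{proof}
  Replacing $T$ by $T^{(k)}$, we may take $k=0$. Let $M_\ell=B_1\cdots B_\ell$.
  The entries of $M_\ell^{-1}\lambda$ add up to $|I^{(\ell)}|$, so the
  non-negative integer matrices $M_\ell$ are pairwise distinct. Their column
  sums, which are the return times to $I^{(\ell)}$, are therefore unbounded. If
  an interval $U$ lay in every $I^{(\ell)}$, these times would be at most
  $R(U)$. Hence $|I^{(\ell)}|\to0$.

  Let $R=\max_iR(I_i)$. The distances $|T^rt-t|$, for $t\in I$ and
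  $1\leq r\leq R$, take finitely many values, none of them zero. Once
  $|I^{(\ell)}|$ is below all these values, every return time to $I^{(\ell)}$
  exceeds $R$. Then every tower has a floor in every $I_i$.
\end{proof}

\section{The \PF\ Eigenvalue}\label{SecPF}

We need only the following part of the theorem; see \cite[Theorem 0.16]{Wal}.

\begin{nnthm}[\PF]
  A positive square matrix $B$ has an eigenvalue $\alpha>0$ whose eigenspace is
  spanned by a positive vector $u$.
\end{nnthm}

If $B$ has integer entries, then $\alpha u_1\geq u_1+u_2$, so $\alpha>1$. It is
well known that the translation vector of a self-similar IET is an eigenvector
of the transposed matrix (see, for example, \cite{CGM}). What matters here is
that it spans its eigenspace.

\begin{lem}\label{LemLine}
  Suppose that the visitation matrix $B$ of a cycle at $\pi$ is positive, and
  let $\alpha$ and $u$ be as above. Then $\ker(B^*-\alpha^{-1})$ is the line
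  spanned by $L_\pi u$.
\end{lem}

\begin{proof}
  Let $c$ be $\alpha$ or $\alpha^{-1}$. If $By=cy$, then
  $L_\pi y=B^*L_\pi By=cB^*L_\pi y$ by Lemma \ref{LemTower}(1). So $L_\pi$ maps
  $\ker(B-c)$ into $\ker(B^*-c^{-1})$, and it does so injectively by Lemma
  \ref{LemTower}(2). The case $c=\alpha$ shows that $L_\pi u$ is a non-zero
  vector of $\ker(B^*-\alpha^{-1})$. Since transposition preserves rank, the
  case $c=\alpha^{-1}$ gives
  \begin{align*}
    \dim\ker(B^*-\alpha^{-1})&=\dim\ker(B-\alpha^{-1})\\
      &\leq\dim\ker(B^*-\alpha)=\dim\ker(B-\alpha)=1.\qedhere
  \end{align*}
\end{proof}

\section{Proof of the Main Theorems}\label{SecMain}

Following \cite{Fic2017}, we reduce to a statement about one matrix.

\begin{mainlem}
  If a cycle at $\pi$ and a cycle at $\pi'$ have the same positive visitation
  matrix $B$, then $\pi=\pi'$.
\end{mainlem}

\begin{proof}[Proof of Main Theorem 2]
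  Let $\pi_k$ and $\pi'_k$, $k\geq0$, be the permutations along the two
  sequences. There are finitely many pairs of permutations, so we may fix
  $k\geq1$ such that $(\pi_\ell,\pi'_\ell)=(\pi_k,\pi'_k)$ for infinitely many
  $\ell$. By Lemma \ref{LemPositive}, $B_{k+1}\cdots B_\ell$ is positive for
  one such $\ell>k$. The Main Lemma gives $\pi_k=\pi'_k$. By Lemma
  \ref{LemTower}, the matrix $M=B_1\cdots B_k$ is invertible and
  $$ M^*L_{\pi_0}M=L_{\pi_k}=L_{\pi'_k}=M^*L_{\pi'_0}M.$$
  Thus $L_{\pi_0}=L_{\pi'_0}$, and $\pi_0=\pi'_0$ by Lemma \ref{LemSphere}.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
  Each step is admissible by Section \ref{SSecRauzy}. So each block of
  consecutive steps is an admissible induction, whose visitation matrix is the
  product over that block. Main Theorem 2 now applies.
\end{proof}

\begin{proof}[Proof of Main Lemma]
  By Lemma \ref{LemLine}, $L_\pi u$ and $L_{\pi'}u$ span the same line
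  $\ker(B^*-\alpha^{-1})$. By Lemma \ref{LemSphere}, $\pi=\pi'$.
\end{proof}

\appendix

\section{The Role of the I.D.O.C.}\label{SecA}

In \cite{Fic2017} the i.d.o.c.\ is part of the definition of a visitation
matrix, and it is not repeated in the statement of Main Theorem 1. Rauzy steps
and their matrices make sense without it, so we record what happens if it is
dropped.

For ordinary Rauzy induction nothing changes, since an IET that admits
infinitely many right steps is i.d.o.c.\ \cite[Section 4]{Yoc}.

For extended Rauzy induction our proof applies whenever the $B_k$ satisfy the
conclusion of Lemma \ref{LemPositive}, a property on which the proof in
\cite{Fic2017} also relies. Indeed, a finite sequence of steps is prescribed by
finitely many strict linear inequalities on $\lambda$. It is therefore also
realized by a rationally independent $\lambda$, which gives an i.d.o.c.\ IET
\cite{Kea}. So Lemma \ref{LemTower} and the Main Lemma hold for all finite
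blocks of steps, and Section \ref{SecMain} goes through unchanged.

With no hypothesis at all, the extended statement would be false. Let
$\varphi=(1+\sqrt5)/2$, and take pieces with $|X|=|Z|=\varphi$, $|Y|=1$ and
$|K|$ arbitrary. We list the pieces in the top row and the order of their
images in the bottom row. Two left steps give
$$
  \begin{pmatrix}X&Y&K&Z\\ Y&Z&K&X\end{pmatrix}\to
  \begin{pmatrix}X&Y&K&Z\\ Z&K&Y&X\end{pmatrix}\to
  \begin{pmatrix}Y&K&X&Z\\ Z&K&Y&X\end{pmatrix},
$$
ending with $|Y|=|Z|=1$ and $|X|=1/\varphi$. Up to renaming, this is the mirror
image of the initial configuration, with all lengths except $|K|$ divided by
$\varphi$. We may thus alternate two left steps and two right steps forever,
and $K$ takes no part in any of them. Now cut $K$ into two pieces, and either
fix them or swap them. The resulting irreducible permutations $(5,1,3,4,2)$ and
$(5,1,4,3,2)$ produce the same matrix at every step.

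\end{document}
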